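# A Short Proof of the $q$-Difference Characterizations of Macdonald's Hypergeometric Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen characterized Macdonald's hypergeometric series ${}_r\Phi_s(x,y;q,t)$ by one $q$-difference equation, and ${}_r\Phi_s(x;q,t)$ by either of two others. We give a short proof of all three theorems, with the same operators and for all $n,r,s$. It does not use the value of any Pieri coefficient or generalized binomial coefficient.

The two-alphabet equation is a conjugate of an identity for the Cauchy kernel. Both one-alphabet equations follow from it by setting one alphabet equal to $(t^{n-1},\dots,t,1)$, a point at which each Macdonald operator has a single term. Uniqueness is read off from lowest-order terms. We also show that one of the $n-1$ stability equations is enough.

## 1. Introduction

### 1.1. The univariate case

A basic hypergeometric series is determined by the ratio of its consecutive coefficients, and this recursion can be written as a $q$-difference equation [7]. If $Tf(z)=f(qz)$, then

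$$
f(z)=\sum_{k\ge0}\frac{(a_1;q)_k\cdots(a_r;q)_k}{(b_1;q)_k\cdots(b_s;q)_k}\frac{z^k}{(q;q)_k}
$$

is the only power series with constant term $1$ satisfying

$$
z^{-1}(1-T)\prod_{k=1}^s(1-b_kT/q)\,f=\prod_{k=1}^r(1-a_kT)\,f .
$$

This equates a degree-lowering operator with a degree-preserving one. After multiplication by $z$, it equates a degree-preserving operator with a degree-raising one. In several variables these two forms become different equations.

### 1.2. The multivariate case

Macdonald [14] extended $f$ to series ${}_r\Phi_s(x)$ and ${}_r\Phi_s(x,y)$ in one and two alphabets, expanded in Macdonald polynomials. Kaneko [8] characterized ${}_2\Phi_1(x)$ by a $q$-difference equation. Chen and Sahi [4] found differential equations for the analogous Jack series with any number of parameters.

Chen [2] then treated the Macdonald series for all $r$ and $s$. He constructed a lowering operator $\mathcal L$, a raising operator $\mathcal R$, and two operators $\mathcal M,\mathcal N$ that are diagonal on Macdonald polynomials. Under suitable side conditions, $\mathcal L^{(x)}-\mathcal R^{(y)}$ characterizes ${}_r\Phi_s(x,y)$ (Theorem A), and each of $\mathcal L-\mathcal M$ and $\mathcal N-\mathcal R$ characterizes ${}_r\Phi_s(x)$ (Theorems B and C).

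The proofs in [2] start from Lassalle's theory of generalized binomial coefficients [11] and a product formula for these coefficients [3]. Two calculations with hook products and two partial fraction summations then give the eigenvalues of $\mathcal M$ and $\mathcal N$. Uniqueness in Theorem B is obtained by solving an overdetermined linear system in lexicographic order.

### 1.3. Our work

We prove Theorems A, B and C from the five textbook facts listed in Section 2.2. The main observation is that the functional $\operatorname{ev}f=f(t^{n-1},\dots,t,1)$ satisfies

$$
\operatorname{ev}\circ\,\mathcal R=\operatorname{ev}\circ\,\mathcal M,\qquad \operatorname{ev}\circ\,\mathcal L=\operatorname{ev}\circ\,\mathcal N ,
$$

and that both identities come from summing a geometric progression (Lemma 3). The equations of Theorems B and C are then the equation of Theorem A with $\operatorname{ev}$ applied to $y$ and to $x$, respectively. The linear system is replaced by a look at the lowest power of one variable (Lemma 4).

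### 1.4. Related results

The theorems and the four operators are Chen's. Apart from [2], the closest work is that of Liu, Wang, Yang and Zhao [12], who obtain overlapping results. We borrow three devices that appear there:

- writing the raising and lowering operators as conjugates by diagonal operators;
- deriving the two-alphabet equation from the Cauchy kernel;
- specializing $y$ to reach the lowering equation.

To identify the diagonal operators, [12] uses explicit Pieri coefficients and residue summations. Its uniqueness argument again goes through an overdetermined system.

Formula (2.7) and Proposition 1 below are due to Lassalle [11] (see also [1, 12]). We reprove them by a variant of the usual residue argument for kernel identities [10]. The collapse of the Macdonald operators at $(t^{n-1},\dots,1)$ is familiar from the proofs of the evaluation and symmetry theorems [13, §VI.6], [15]. To our knowledge, what is new is the use of this collapse to produce $\mathcal M$ and $\mathcal N$, together with the uniqueness argument for Theorem B and its sharpening in Proposition 4.

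### 1.5. Organization

Section 2 fixes notation and proves three short lemmas on operators. Theorem A is proved in Section 3, and Theorems B and C in Section 4. Section 5 contains complements that the proofs do not need.

## 2. Preliminaries

Fix $n\ge1$ and $r,s\ge0$. The parameters $q$, $t$, $\underline a=(a_1,\dots,a_r)$ and $\underline b=(b_1,\dots,b_s)$ are indeterminates, and all coefficients lie in $\mathbb K=\mathbb Q(q,t,\underline a,\underline b)$. We write $x=(x_1,\dots,x_n)$, $y=(y_1,\dots,y_n)$, $t^\delta=(t^{n-1},\dots,t,1)$ and $[n]=(1-t^n)/(1-t)$.

### 2.1. Partitions

Let $\mathcal P_n^\pm$ be the set of weakly decreasing sequences in $\mathbb Z^n$. Those with nonnegative entries form the set $\mathcal P_n$ of partitions with at most $n$ parts. For $\lambda\in\mathcal P_n^\pm$ put

$$
z_i(\lambda)=q^{\lambda_i}t^{1-i},\qquad \rho(\lambda)=\sum_{i=1}^n\frac{t^{1-i}-z_i(\lambda)}{1-q}.
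$$

For a partition, $\rho(\lambda)=\sum_{(i,j)\in\lambda}q^{j-1}t^{1-i}$, which is nonzero unless $\lambda=0$. For partitions we also put

$$
n(\lambda)=\sum_i(i-1)\lambda_i,\qquad (c)_\lambda=\prod_{(i,j)\in\lambda}(1-cq^{j-1}t^{1-i}),\qquad (\underline c)_\lambda=\prod_k(c_k)_\lambda .
$$

We say that $\lambda$ **covers** $\mu$ if it arises from $\mu$ by adding $1$ to one entry, say the $i$-th. The **content** of this pair is

$$
\rho(\lambda/\mu):=\rho(\lambda)-\rho(\mu)=z_i(\mu)=z_i(\lambda)/q. \tag{2.1}
$$

If both are partitions, then $(c)_\lambda/(c)_\mu=1-c\rho(\lambda/\mu)$.

### 2.2. Symmetric polynomials

Let $\Lambda\subset\Lambda^\pm$ be the rings of symmetric polynomials and symmetric Laurent polynomials in $x$. Let $e_k$ be the elementary symmetric polynomials, and put $p_\pm=\sum_i x_i^{\pm1}$.

The monic Macdonald polynomials $P_\lambda$, $\lambda\in\mathcal P_n$, form a homogeneous basis of $\Lambda$. As in [13, §VI.8], put $J_\lambda=c_\lambda P_\lambda$ and $J_\lambda^*=P_\lambda/c'_\lambda$. The nonzero constants $c_\lambda,c'_\lambda$ are the usual hook products, and we never need their values.

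Let $T_i$ be the substitution $x_i\mapsto qx_i$. The **Macdonald operators** are

$$
D_k=t^{\binom k2}\sum_{|I|=k}\ \prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j}\ \prod_{i\in I}T_i\qquad(0\le k\le n).
$$

We use their generating function $D(u)=\sum_k u^kD_k$ in the rescaled form $\Delta(u)=D(-ut^{1-n})$.

We quote the following facts from [13, Chapter VI], and nothing else.

- **(M1)** Setting $x_n=0$ sends $P_\lambda$ to the Macdonald polynomial in $n-1$ variables if $\lambda_n=0$, and to $0$ otherwise. Moreover $P_{\lambda+(1^n)}=e_nP_\lambda$. (§4.)
- **(M2)** $\Delta(u)P_\lambda=\prod_i(1-uz_i(\lambda))\,P_\lambda$. (§4.)
- **(M3)** $e_kP_\mu$ is a linear combination of those $P_\lambda$ for which $\lambda-\mu$ has $k$ entries equal to $1$ and the rest equal to $0$. (§6.)
- **(M4)** $J_\lambda(t^\delta)=t^{n(\lambda)}(t^n)_\lambda$. (§8.)
- **(M5)** $\displaystyle\sum_{\lambda\in\mathcal P_n}J_\lambda(x)J_\lambda^*(y)=\Pi:=\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}$. (§4.)

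The rule $P_{\lambda+(1^n)}=e_nP_\lambda$ extends the $P_\lambda$ to a basis of $\Lambda^\pm$ indexed by $\mathcal P_n^\pm$. Fact (M3) remains true for this basis. So does (M2), because $D_ke_n=q^ke_nD_k$. Since $\Delta(0)=1$, the operator $\Delta(u)$ is invertible as a power series in $u$.

### 2.3. Macdonald hypergeometric series

Put $\Omega_\lambda=J_\lambda/J_\lambda(t^\delta)$. The series in question are

$$
{}_r\Phi_s(x)=\sum_{\lambda\in\mathcal P_n}\frac{(\underline a)_\lambda}{(\underline b)_\lambda}t^{n(\lambda)}J_\lambda^*(x),\qquad
{}_r\Phi_s(x,y)=\sum_{\lambda\in\mathcal P_n}\frac{(\underline a)_\lambda}{(\underline b)_\lambda}t^{n(\lambda)}\Omega_\lambda(x)J_\lambda^*(y).
$$

We abbreviate them to $\Phi(x)$ and $\Phi(x,y)$. Since $\Omega_\lambda(x)J_\lambda^*(y)=J_\lambda^*(x)\Omega_\lambda(y)$,

$$
\Phi(x,y)=\Phi(y,x),\qquad \Phi(x,t^\delta)=\Phi(x). \tag{2.2}
$$

Let $\mathscr F^{(x)}$ be the space of symmetric formal power series in $x$. Let $\mathscr F_D^{(x,y)}$ be the space of series $\sum_{\lambda\in\mathcal P_n} C_\lambda\Omega_\lambda(x)J_\lambda^*(y)$ with $C_\lambda\in\mathbb K$. Operators act on these series degree by degree, and a superscript $(x)$ or $(y)$ names the alphabet acted on.

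### 2.4. Operators

Put $A_i=\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}$, so that $D_1=\sum_iA_iT_i$. Following [2], define

$$
e_1'=\frac{p_+}{1-q},\qquad E=\frac1{1-q}\sum_i\frac{A_i}{x_i}(1-T_i),\qquad \square=\frac{t^{1-n}}{1-q}\sum_iA_i(1-T_i).
$$

Functions are identified with multiplication operators, and $\operatorname{ad}_ZX=ZX-XZ$. By (M2) with $\lambda=0$ we have $\sum_iA_i=[n]$. Hence (M2) gives $\square P_\lambda=\rho(\lambda)P_\lambda$.

Call an operator **raising** if it sends each $P_\mu$ to a combination of the $P_\lambda$ with $\lambda$ covering $\mu$. Call it **lowering** if it sends each $P_\lambda$ to a combination of the $P_\mu$ with $\lambda$ covering $\mu$. By (M3), $p_+=e_1$ is raising and $p_-=e_{n-1}/e_n$ is lowering.

For $\underline c$ equal to $\underline a$, $\underline b$ or the single parameter $t^n$, let $\Gamma_{\underline c}$ be the invertible operator on $\Lambda$ given by $\Gamma_{\underline c}P_\lambda=(\underline c)_\lambda P_\lambda$.

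**Lemma 1.** *Let $X$ be raising and $Y$ lowering. Then*

$$
\Delta(u)X\Delta(u)^{-1}=qX+(1-q)\sum_{l\ge0}u^l\operatorname{ad}_\square^lX, \tag{2.3}
$$

$$
q\,\Delta(u/q)Y\Delta(u/q)^{-1}=Y-(1-q)\sum_{l\ge0}u^l\operatorname{ad}_{-\square}^lY. \tag{2.4}
$$

*If $X$ and $Y$ preserve $\Lambda$, then on $\Lambda$*

$$
\prod_k(1-c_k\operatorname{ad}_\square)X=\Gamma_{\underline c}X\Gamma_{\underline c}^{-1},\qquad
\prod_k(1-c_k\operatorname{ad}_{-\square})Y=\Gamma_{\underline c}^{-1}Y\Gamma_{\underline c}. \tag{2.5}
$$

*Proof.* Consider the matrix entry of $X$ or $Y$ that belongs to a covering pair of content $\rho$. The operation $\operatorname{ad}_\square$ on $X$, or $\operatorname{ad}_{-\square}$ on $Y$, multiplies this entry by $\rho$. By (2.1) and (M2), the left sides of (2.3) and (2.4) multiply it by

$$
\frac{1-uq\rho}{1-u\rho}=q+\frac{1-q}{1-u\rho}\qquad\text{and}\qquad \frac{q-u\rho}{1-u\rho}=1-\frac{1-q}{1-u\rho},
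$$

respectively. In (2.5), each side multiplies it by $\prod_k(1-c_k\rho)$. ∎

**Lemma 2.** *Let $B_\pm=\sum_ix_i^{\pm1}A_iT_i$. Then*

$$
B_+=t^{n-1}\operatorname{ad}_\square p_+, \tag{2.6}
$$

$$
(1-q)E=p_--B_-=(1-qt^{n-1}\operatorname{ad}_{-\square})\,p_-. \tag{2.7}
$$

*In particular, $E$ is lowering and preserves $\Lambda$.*

*Proof.* From $[T_i,p_\pm]=(q^{\pm1}-1)x_i^{\pm1}T_i$ we get (2.6) and $B_-=qt^{n-1}\operatorname{ad}_{-\square}p_-$. The rational function

$$
\varphi(z)=\frac1{z^2}\prod_i\frac{tz-x_i}{z-x_i}
$$

has residue $(1-t)p_-$ at $0$ and residue $-(1-t)A_i/x_i$ at $x_i$, and it is $O(z^{-2})$ at infinity. So $\sum_iA_i/x_i=p_-$, which gives (2.7).

Thus $E$ is lowering. A step down from a partition to a non-partition changes $\lambda_n=0$ to $-1$. It has content $q^{-1}t^{1-n}$, so the factor $1-qt^{n-1}\rho$ in (2.7) kills it. ∎

The next lemma takes the place of all calculations with binomial coefficients. Define $\operatorname{ev}:\Lambda^\pm\to\mathbb K$ by $\operatorname{ev}f=f(t^\delta)$. For an operator $X$, write $\operatorname{ev}X$ for the functional $f\mapsto(Xf)(t^\delta)$.

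**Lemma 3.** *We have $\operatorname{ev}E=\operatorname{ev}\square$, and*

$$
(1-t)\operatorname{ev}\Delta(u)p_+=\operatorname{ev}\big[(1-qt^n)\Delta(u)-(1-q)t^n\Delta(u/t)\big], \tag{2.8}
$$

$$
qt^{n-1}(1-t)\operatorname{ev}\Delta(u)p_-=\operatorname{ev}\big[(1-qt^n)\Delta(u)-(1-q)\Delta(tu)\big]. \tag{2.9}
$$

*Proof.* At $x=t^\delta$ we have $tx_i=x_{i-1}$ for $i\ge2$. Hence only $A_1$ is nonzero there, and $x_1=t^{n-1}$ gives the first claim.

For the same reason, the term of $D_k$ indexed by $I$ vanishes at $t^\delta$ unless $I=\{1,\dots,k\}$. So $(D_kf)(t^\delta)$ is a constant multiple of $f(\xi_k)$, where

$$
\xi_k=(qt^{n-1},\dots,qt^{n-k},\,t^{n-k-1},\dots,1).
$$

Therefore $\operatorname{ev}D_kp_\pm=p_\pm(\xi_k)\operatorname{ev}D_k$. Summing geometric progressions,

$$
(1-t)p_+(\xi_k)=1-qt^n-(1-q)t^{n-k},\qquad qt^{n-1}(1-t)p_-(\xi_k)=1-qt^n-(1-q)t^k .
$$

Multiply these by $(-ut^{1-n})^k\operatorname{ev}D_k$ and sum over $k$. ∎

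## 3. Two alphabets

Chen's lowering and raising operators are

$$
\mathcal L=\prod_{k=1}^s(1-b_k\operatorname{ad}_{-\square})E,\qquad \mathcal R=\prod_{k=1}^r(1-a_k\operatorname{ad}_\square)e_1'.
$$

By (2.5) and Lemma 2,

$$
\mathcal L=\Gamma_{\underline b}^{-1}E\,\Gamma_{\underline b},\qquad \mathcal R=\Gamma_{\underline a}\,e_1'\,\Gamma_{\underline a}^{-1}. \tag{3.1}
$$

This reduces the two-alphabet equation to the case $r=s=0$.

**Proposition 1.** *The series $K={}_0\Phi_0(x,y)$ satisfies $E^{(x)}K=e_1'(y)K$.*

*Proof.* Replacing $x_i$ by $qx_i$ multiplies $\Pi$ by $\prod_j\frac{1-x_iy_j}{1-tx_iy_j}$, and symmetrically for $y_j$. Consider

$$
\varphi(z)\prod_j\frac{1-zy_j}{1-tzy_j},
$$

with $\varphi$ as in the proof of Lemma 2. This function is $O(z^{-2})$ at infinity, and its residues are

$$
\begin{aligned}
&(1-t)\big(p_-(x)-p_+(y)\big)&&\text{at }z=0,\\
&-(1-t)\,\frac{A_i(x)}{x_i}\prod_j\frac{1-x_iy_j}{1-tx_iy_j}&&\text{at }z=x_i,\\
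&(1-t)\,ty_jA_j(y)\prod_i\frac{1-x_iy_j}{1-tx_iy_j}&&\text{at }z=1/(ty_j).
\end{aligned}
$$

Their sum is zero, which says that

$$
(p_--B_-)^{(x)}\,\Pi=(p_+-tB_+)^{(y)}\,\Pi .
$$

The operator on the left is $(1-q)E$ by (2.7). The operator on the right is $(1-t^n\operatorname{ad}_\square)p_+=\Gamma_{t^n}p_+\Gamma_{t^n}^{-1}$ by (2.6) and (2.5). Finally, $\Pi=\Gamma_{t^n}^{(y)}K$ by (M4) and (M5). Cancelling $\Gamma_{t^n}^{(y)}$ gives the claim. ∎

**Theorem A** (Chen). *Exactly one $F\in\mathscr F_D^{(x,y)}$ has constant term $1$ and satisfies*

$$
\big(\mathcal L^{(x)}-\mathcal R^{(y)}\big)F=0,
$$

*namely $F={}_r\Phi_s(x,y)$.*

*Proof.* Put $S=(\Gamma_{\underline b}^{-1})^{(x)}\Gamma_{\underline a}^{(y)}$, so that $\Phi(x,y)=SK$. By (3.1) and Proposition 1,

$$
\mathcal L^{(x)}SK=SE^{(x)}K=Se_1'(y)K=\mathcal R^{(y)}SK .
$$

Suppose that $\sum C_\lambda\Omega_\lambda(x)J_\lambda^*(y)$ is a nonzero difference of two solutions. Take $\lambda$ of least size with $C_\lambda\ne0$. Then $\lambda\ne0$. Since $\mathcal R$ raises degree, the coefficient of $J_\lambda^*(y)$ in the equation is $C_\lambda\mathcal L\Omega_\lambda$. So $\mathcal L\Omega_\lambda=0$, and $E\Omega_\lambda=0$ by (3.1). But Lemma 3 gives $\operatorname{ev}E\Omega_\lambda=\operatorname{ev}\square\Omega_\lambda=\rho(\lambda)\ne0$, a contradiction. ∎

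By (2.2), the theorem also holds for $\mathcal L^{(y)}-\mathcal R^{(x)}$. This is Theorem A′ of [2].

## 4. One alphabet

We shall apply $\operatorname{ev}$ to one alphabet in the equation of Theorem A. This is legitimate because each degree in the other alphabet involves only finitely many terms. We shall also use that $Z^{(x)}\Phi(x,y)=Z^{(y)}\Phi(x,y)$ for every operator $Z$ that is diagonal on the $P_\lambda$.

### 4.1. The lowering operator

In our notation, Chen's first diagonal operator is $\mathcal M=\sum_{l=0}^r(-1)^le_l(\underline a)\mathcal G_l$, where

$$
\mathcal G(u)=\sum_{l\ge0}\mathcal G_lu^l=\frac1{(1-q)(1-t)}\left(1-t^n\frac{\Delta(u/t)}{\Delta(u)}\right).
$$

**Proposition 2.** *We have $\operatorname{ev}\sum_lu^l\operatorname{ad}_\square^le_1'=\operatorname{ev}\mathcal G(u)$. Consequently $\operatorname{ev}\mathcal R=\operatorname{ev}\mathcal M$.*

*Proof.* Use (2.3) with $X=p_+$, then (2.8) and $p_+(t^\delta)=[n]$:

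$$
\begin{aligned}
(1-t)(1-q)^2\operatorname{ev}\sum_lu^l\operatorname{ad}_\square^le_1'
&=(1-t)\operatorname{ev}\big[\Delta(u)p_+\Delta(u)^{-1}-qp_+\big]\\
&=\operatorname{ev}\Big[1-qt^n-(1-q)t^n\frac{\Delta(u/t)}{\Delta(u)}-q(1-t^n)\Big]\\
&=(1-q)\operatorname{ev}\Big[1-t^n\frac{\Delta(u/t)}{\Delta(u)}\Big].
\end{aligned}
$$

The second claim follows because $\mathcal R=\sum_l(-1)^le_l(\underline a)\operatorname{ad}_\square^le_1'$. ∎

For $0\le m\le n$, write $F|_m=F(x_1,\dots,x_m,0,\dots,0)$. A superscript $(m)$ denotes an operator defined as above, but with $m$ variables in place of $n$.

**Lemma 4.** *Let $g\in\Lambda$ have constant term $0$. If $E^{(m)}(g|_m)=0$ for $1\le m\le n$, then $g=0$.*

*Proof.* Otherwise take the least $m$ with $g|_m\ne0$. Then $m\ge1$ and $g|_{m-1}=0$. So $g|_m=x_m^kh$, where $k\ge1$ and $h$ is a polynomial that does not vanish identically at $x_m=0$. With the $A_i$ taken in $m$ variables,

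$$
(1-q)\,x_m^{1-k}E^{(m)}(g|_m)=A_m(h-q^kT_mh)+x_m\sum_{i<m}\frac{A_i}{x_i}(h-T_ih).
$$

At $x_m=0$ every $A_i$ is regular and $A_m=1$. The right side therefore becomes $(1-q^k)\,h|_{x_m=0}\ne0$, a contradiction. ∎

**Theorem B** (Chen). *Exactly one $F\in\mathscr F^{(x)}$ has constant term $1$, satisfies $(\mathcal L-\mathcal M)F=0$, and satisfies the stability equations*

$$
\big(\mathcal L^{(m)}-\mathcal M^{(m)}\big)(F|_m)=0\qquad(1\le m\le n-1), \tag{4.1}
$$

*namely $F={}_r\Phi_s(x)$.*

*Proof.* By (2.2), Theorem A and Proposition 2,

$$
\mathcal L\Phi(x)=\operatorname{ev}^{(y)}\mathcal L^{(x)}\Phi(x,y)=\operatorname{ev}^{(y)}\mathcal R^{(y)}\Phi(x,y)=\operatorname{ev}^{(y)}\mathcal M^{(y)}\Phi(x,y)=\mathcal M\Phi(x).
$$

This holds for every number of variables. By (M1), $\Phi|_m$ is the series in $m$ variables, so (4.1) holds as well.

Suppose that two solutions differ, and let $f\neq0$ be the lowest homogeneous component of their difference. It has positive degree. Since $\mathcal L^{(m)}$ lowers degree and $\mathcal M^{(m)}$ preserves it, $\mathcal L^{(m)}(f|_m)=0$ for $1\le m\le n$.

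By (M1), $\Gamma_{\underline b}$ commutes with restriction to $m$ variables. So (3.1) shows that $g=\Gamma_{\underline b}f$ satisfies the hypotheses of Lemma 4. Hence $f=0$, a contradiction. ∎

### 4.2. The raising operator

Chen's second diagonal operator is $\mathcal N=\sum_{l=0}^s(-1)^le_l(\underline b)\mathcal H_l$, where

$$
\mathcal H(u)=\sum_{l\ge0}\mathcal H_lu^l=\frac{t}{(1-q)(1-t)}\,\frac{u-qt^{n-1}}{u}\left(t^{-n}\frac{\Delta(tu/q)}{\Delta(u/q)}-1\right)+\frac{q\,[n]}{(1-q)\,u}.
$$

The poles at $u=0$ cancel because $\Delta(0)=1$.

**Proposition 3.** *We have $\operatorname{ev}\sum_lu^l\operatorname{ad}_{-\square}^lE=\operatorname{ev}\mathcal H(u)$. Consequently $\operatorname{ev}\mathcal L=\operatorname{ev}\mathcal N$.*

*Proof.* Put $W=\sum_lu^l\operatorname{ad}_{-\square}^lp_-$. Use (2.4) with $Y=p_-$, then (2.9) at $u/q$ and $p_-(t^\delta)=t^{1-n}[n]$:

$$
\begin{aligned}
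(1-q)\operatorname{ev}W&=\operatorname{ev}\big[p_--q\,\Delta(u/q)p_-\Delta(u/q)^{-1}\big]\\
&=\frac{t^{1-n}}{1-t}\operatorname{ev}\Big[(1-t^n)-(1-qt^n)+(1-q)\frac{\Delta(tu/q)}{\Delta(u/q)}\Big]\\
&=\frac{(1-q)\,t}{1-t}\operatorname{ev}\Big[t^{-n}\frac{\Delta(tu/q)}{\Delta(u/q)}-1\Big].
\end{aligned}
$$

On the other hand, (2.7) and $u\operatorname{ad}_{-\square}W=W-p_-$ give

$$
(1-q)\sum_lu^l\operatorname{ad}_{-\square}^lE=(1-qt^{n-1}\operatorname{ad}_{-\square})W=\frac{u-qt^{n-1}}{u}\,W+\frac{qt^{n-1}}{u}\,p_- .
$$

Applying $\operatorname{ev}$ to this yields $(1-q)\operatorname{ev}\mathcal H(u)$. The second claim follows because $\mathcal L=\sum_l(-1)^le_l(\underline b)\operatorname{ad}_{-\square}^lE$. ∎

**Theorem C** (Chen). *Exactly one $F\in\mathscr F^{(x)}$ has constant term $1$ and satisfies*

$$
(\mathcal N-\mathcal R)F=0,
$$

*namely $F={}_r\Phi_s(x)$.*

*Proof.* By (2.2), Theorem A and Proposition 3,

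$$
\mathcal R\Phi(y)=\operatorname{ev}^{(x)}\mathcal R^{(y)}\Phi(x,y)=\operatorname{ev}^{(x)}\mathcal L^{(x)}\Phi(x,y)=\operatorname{ev}^{(x)}\mathcal N^{(x)}\Phi(x,y)=\mathcal N\Phi(y).
$$

The eigenvalue of $\mathcal N$ on $\Omega_\lambda$ is $\operatorname{ev}\mathcal N\Omega_\lambda=\operatorname{ev}\mathcal L\Omega_\lambda$. This is a polynomial in $\underline b$ with constant term $\operatorname{ev}E\Omega_\lambda=\rho(\lambda)$. So $\mathcal N$ is injective in every positive degree.

If two solutions differed, the lowest homogeneous component of their difference would have positive degree. Since $\mathcal R$ raises degree, that component would be killed by $\mathcal N$, which is impossible. ∎

## 5. Related results

### 5.1. The stability condition

All but one of the equations (4.1) can be dropped.

**Proposition 4.** *For $n\ge2$, Theorem B remains true if (4.1) is imposed only for $m=n-1$.*

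*Proof.* Define $g$ as in the proof of Theorem B. We now know only that $E^{(m)}(g|_m)=0$ for $m=n$ and $m=n-1$.

At $x_m=0$ we have $A_m^{(m)}=1$ and $A_i^{(m)}=tA_i^{(m-1)}$ for $i<m$. Hence, for $2\le m\le n$,

$$
\big(E^{(m)}(g|_m)\big)\big|_{x_m=0}=t\,E^{(m-1)}(g|_{m-1})+\frac{\partial (g|_m)}{\partial x_m}\Big|_{x_m=0}.
$$

The case $m=n$ shows that no monomial of $g$ has exponent exactly $1$ in $x_n$. By symmetry, the same is true for every variable. So the last term vanishes for all $m$. Descending induction gives $E^{(m)}(g|_m)=0$ for $1\le m\le n$, and Lemma 4 applies. ∎

### 5.2. Binomial coefficients

The coefficients in $E\Omega_\lambda=\sum_\mu\binom\lambda\mu\Omega_\mu$ are Lassalle's binomial coefficients. Applied to $\Omega_\lambda$, Proposition 3 says that

$$
\sum_{\mu}\binom\lambda\mu\frac1{1-u\rho(\lambda/\mu)},
$$

summed over the partitions $\mu$ covered by $\lambda$, is the eigenvalue of $\mathcal H(u)$ on $\Omega_\lambda$. Likewise, Proposition 2 evaluates the corresponding sum over the Pieri coefficients of $e_1'\Omega_\mu$.

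These are the two summations that [2] and [12] derive from explicit formulas for the summands. Here they are by-products of the proof. Sums of this kind also occur in Kerov's work on transition measures [9] and in the theory of modified Macdonald polynomials [5, 6].

### 5.3. Kaneko's hypergeometric series

In [2, §5.2], Kaneko's operator for ${}_2\Phi_1$ is identified with a multiple of $\mathcal L-\mathcal M$. The three theorems are also transferred there to Kaneko's normalization of the series, by inverting the parameters and rescaling $x$. Those deductions use only the statements of Theorems A, B and C, so they apply unchanged.
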